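# Existence of the critical steady state in the random-storage sandpile model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-storage sandpile, in which an overloaded site topples with probability $p$ when grains reach it, is expected to become self-organized critical above the directed percolation threshold $p_c$. The evidence has been simulations and a balance argument that assumes all sites fill up together. We prove in every dimension $d$ that if $(1-p)^d\le(2d)^{-A}$, with $A$ an absolute constant, the model has a unique steady state for every lattice size. Its mean avalanche size is exactly that of the Bak-Tang-Wiesenfeld model. For $d\ge2$ we also prove that bounded backgrounds can sustain infinite avalanches if and only if $p>p_c$.

---

Sandpile automata [1] are the standard examples of self-organized criticality (SOC). Slow driving and loss at the boundary bring the pile to a steady state with avalanches on all scales. When heights are bounded, as in the Bak-Tang-Wiesenfeld (BTW) and Manna [2] models, that state exists automatically and only its exponents are in question. When sites can store any number of grains, one question precedes any assignment of a universality class: is there a steady state at all?

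The random-storage model (RSM) of Vázquez and Sotolongo-Costa [3,4], an undirected version of a model of Tadić and Dhar [5], lives on a cube $\Lambda\subset\mathbb Z^d$ of side $L$. Each site has a height $z(x)\in\{0,1,\dots\}$. Put $n=2d$. An avalanche starts when a grain is added at a uniformly chosen source $o$, and proceeds in parallel steps $t=0,1,\dots$.

- A site is *triggered* at step $t$ if it received at least one grain in step $t-1$. The source is triggered at step $0$.
- A triggered site is *eligible* if its height is at least $n$, and *blocked* otherwise.
- Each eligible site topples independently with probability $p\in(0,1)$, giving one grain to each of its $n$ neighbors. Grains leaving $\Lambda$ are lost.

The avalanche ends when no site topples, and its size $s$ is the number of topplings. Without blocking it would be a cluster of directed site percolation (DP) in space and time, whose threshold is $p_c\ge1/(2d)$.

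From a moment analysis of simulations, Ref. [4] concluded that the RSM is in the DP class for $p<p_c$ and in the BTW class for $p_c<p<1$. For closely related models Mohanty and Dhar [6,7] argued instead for DP exponents in the SOC regime, and Bonachela *et al.* [8] for Manna exponents. The SOC regime presupposes a steady state, and Ref. [7] lists its existence above the threshold as provable.

However, the published arguments [4,6] only show that the state in which *all* heights are large cannot persist above the threshold. They do not exclude that *some* sites swallow grains forever. This can happen on other graphs: a pendant site, with threshold one, returns on average at most a fraction $p$ of what it receives, however supercritical the surrounding DP is. Rigorous work on SOC, such as [9], relies on the Abelian property. The RSM lacks it, because grains that arrive together earn a single trial.

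In the present work we exclude such traps directly, and we show that $p_c$ is the exact threshold for infinite avalanches.

**Theorem 1.** *There is an absolute constant $A$ such that the following holds for all $d\ge1$, all $L$, and all $p<1$ with*
$$(1-p)^d\le(2d)^{-A}.\tag{1}$$
*The RSM has a unique stationary law, to which the time-averaged law converges from any initial configuration. In this state*
$$\langle s\rangle=L^{-d}\sum_{x,y\in\Lambda}G(x,y)\asymp L^2,\tag{2}$$
*where $G$ is the inverse of the BTW toppling matrix.*

Condition (1) holds when $p\ge A\ln(2d)/d$. In high dimensions it therefore comes within a logarithmic factor of $p_c$, below which large systems have no steady state.

**Theorem 2.** *Let $d\ge2$ and add one grain to a configuration on $\mathbb Z^d$. If $p\le p_c$, the avalanche is almost surely finite. If $p>p_c$, there are $H<\infty$ and $c>0$ such that it is infinite with probability at least $c$ whenever all heights are at least $H$.*

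Write $q=1-p$, $\varepsilon=q^d$ and $\rho=L^{-d}$. Let $|x|$ be the $\ell^1$ norm and $z_t(x)$ the height at the start of step $t$. Give each space-time point $(x,t)$ a coin, open with probability $p$, and let an eligible site topple when its coin is open. Only points with $t\equiv|x-o|\pmod2$ can be triggered, and we discard the others. The *parents* of $(x,t)$ are the $n$ points $(y,t-1)$ with $y$ adjacent to $x$. The avalanche is contained in the DP cluster of $(o,0)$. The *gain* of a site is the number of grains it receives minus the number it emits.

In $\Lambda$ an avalanche stops at each step with probability at least $q^{L^d}$. Its duration thus has a geometric tail, uniformly in the heights, and the rules make sense for infinite heights too. The first $T$ steps do not distinguish between heights above $n(T+1)$. Hence the transition law and the mean gains are continuous on the compact space $\{0,1,\dots,\infty\}^\Lambda$. Under any invariant law a site of finite height has zero mean gain, as one sees by applying invariance to $\min(z(x),K)$ and letting $K\to\infty$.

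**$p<p_c$:** Here the argument of [4] is easily made rigorous. The mean DP cluster size $\chi$ is finite [10], so each site topples on average at most $\rho\chi$ times per added grain. The mean loss per grain is at most $n\chi/L$. For $L>n\chi$ the mass grows linearly and there is no steady state.

**$p>p_c$:** We first reduce Theorem 1 to a statement about infinite piles, following the induced-chain idea of Malyshev and Menshikov [11].

**Proposition.** *Assume (1). Let $\mu$ be an invariant law under which the sites of infinite height form a fixed nonempty set $S$. Then the mean gains $g(w)$ satisfy $\sum_{w\in S}g(w)<0$.*

To deduce Theorem 1, start from a finite configuration and take any limit point of the time-averaged laws. By continuity it is invariant, and its mean total gain is nonnegative because the mass cannot become negative. The dynamics does not change the set of infinite sites, so we may condition on that set. The Proposition then forces it to be empty almost surely, and every limit point is a stationary law on finite configurations.

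Any two configurations can both reach their pointwise maximum, through additions that cause no toppling. So there is only one stationary law. Finally, zero gain means that the mean toppling numbers satisfy $n\,u(x)-\sum_{y\sim x}u(y)=\rho$. This is Dhar's equation for the BTW model [12], and it gives (2).

We now prove the Proposition. Brackets denote means over one avalanche started from $\mu$. We write $a\lesssim b$ if $a\le n^cb$ for an absolute constant $c$. By taking $A$ large, any term $\lesssim\varepsilon b$ can be made less than $b/4$. Note that (1) gives $np\ge3/2$ and $q^{n-1}\le\varepsilon$.

*A bound for DP.* Say that $(x,t)$ is *reached from time* $t'$ if $t'=t$, or if a path of open points leads from time $t'$ to one of its parents. Let $P_r$ be the probability of being reached from $r$ steps earlier. Then $h_r=P_{r-1}-P_r$ is the probability that the backward cluster of a point dies at generation $r$. We claim that, for an absolute constant $c_1$,
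$$h_r\le(c_1\varepsilon)^{r+1}.\tag{3}$$

The proof uses the usual contour and restart arguments [13]. Consider first planar DP, where $(i,j)$ has children $(i\pm1,j+1)$, with closed points of density $\varepsilon$. Draw a diamond around each point, so that the diamonds tile the plane. A finite cluster, with its holes filled, is bounded by a closed contour. Traversed clockwise, half of its steps go to the right. Across each of these lies a closed child, and a child lies across at most two steps.

Each nonempty generation of the filled cluster has more children than points. Summing over generations shows that, if generation $j$ is the first empty one, the number $m$ of these closed children is at least $j+1$. The contour has length at most $4m$, so there are at most $c^m$ choices for it. Death at generation $j$ therefore has probability at most $(c'\varepsilon)^{j+1}$.

In dimension $d$, group the sites into columns according to $\sum_ix_i$. Grow a subcluster with one representative in each occupied column. For each column adjacent to an occupied one, choose one adjacent representative and test its $d$ neighbors in that column. This is planar DP with closed density $q^d=\varepsilon$. Restart it whenever it dies while the full cluster lives. Death of the full cluster at generation $r$ splits $r$ into lifetimes of independent attempts. There are $2^{r-1}$ such splittings, which proves (3).

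*The balance at a site.* Let $k(w,t)$ be the number of eligible parents of $(w,t)$, and $B(w)$ the mean number of times $w$ is blocked. Given $k$, the site receives $pk$ grains on average and is triggered with probability $1-q^k$. Therefore
$$g(w)=-(np-1)\rho+p\sum_{t\ge1}\langle\varphi(k(w,t))\rangle+npB(w),\qquad\varphi(k)=k-n(1-q^k).\tag{4}$$
We have $\varphi(0)=0$ and, by convexity, $\varphi(k)\le-1/2$ for $1\le k<n$. But $\varphi(n)=nq^n$ is positive. In the stationary state of DP the two signs cancel exactly. We must therefore separate the parents missing because of DP from those missing because of blocking.

Call a point *marked* if it is not eligible and at least one of the following holds: its time is $0$, its site is outside $\Lambda$, it is blocked, or it has a marked parent. All other points are *clean*. Induction on $t$ gives two facts.

1. A clean point at positive time has a clean parent.
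2. A clean point is eligible if and only if it is reached from time $0$.

For the second, an eligible point is reached along the avalanche. A clean ineligible point is untriggered and has only clean parents, so none of them is both reached and open.

A point is *pure* if all its parents are clean, and a *contact* if it has parents of both kinds. Pure points lie in $\Lambda$, since every site outside a cube has a neighbor outside it. For $w\in\Lambda$ define the following means per avalanche.

- $C(w)$ counts the contacts at $w$.
- $\lambda(w)$ counts the contacts at $w$ that have an eligible parent.
- $N(w)$ counts the times $t$ at which $w$ topples and $(w,t+2)$ has a marked parent.
- $Y(w)$ is the sum of $e^{-z_{t-1}(w)/n}$ over the pure points $(w,t)$.

These are finite, as is the mean number of pure points, because marks spread inward from the boundary once the avalanche stops. Put
$$Q=\rho+\lambda+B+N,\qquad M=\rho+C+Y,$$
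$$R_r(w)=10^r\sum_{x\in\Lambda,\ |x-w|\le r}M(x),\qquad E(w)=\sum_{r\ge1}h_rR_r(w).$$
The quantity $E$ will bound all errors.

*Looking back $r$ steps.* For $v=(w,t)$ and $1\le r<t$, put $t'=t-1-r$. The *base* of $v$ consists of the points $(x,t')$ with $|x-w|\le r+1$. Define
$$X_r(v)=\begin{cases}0&\text{if no base point is clean,}\\1&\text{if the base has points of both kinds,}\\ \sum_{|x-w|\le r}e^{\,r+1-z_{t'}(x)/n}&\text{if the base is all clean.}\end{cases}$$
Let $G_r(v)$ be the event that the base is all clean and $X_r<1$. It is empty if $r\ge t$. On $G_r$ the sites within distance $r$ have heights above $n(r+1)$, so they cannot be blocked before step $t$, and $v$ is pure. By Fact 1, if $v$ has a clean parent and $G_r$ fails, with $r<t$, then $X_r\ge1$. We claim that
$$\sum_{t>r}\langle X_r(w,t)\rangle+\sum_{t\le r}\Pr[(w,t)\text{ pure}]\le R_r(w).\tag{5}$$

Suppose the base has points of both kinds. Walk along geodesics from a clean one to $w$, and on to a marked one. Just before the first marked base point there is a site $x$, with $|x-w|\le r$, such that $(x,t'+1)$ is a contact. If $x\notin\Lambda$, the preceding clean point lies on the boundary of $\Lambda$, within distance $r$ of $w$. It is then either $(o,0)$ or itself a contact. So these bases contribute at most $\sum(C+\rho)$, summed over the ball of radius $r$ in $\Lambda$.

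Suppose the base is all clean, which forces $t'\ge1$. For each $x$ in the ball, either $(x,t'+1)$ is pure, or $(x,t')$ is clean and hence pure or a contact. In the latter case $z_{t'}(x)\ge z_{t'-1}(x)$. These bases contribute at most $e^{r+1}\sum(Y+C)$. Finally, a pure point with $t\le r$ requires the source to lie in the ball, which contributes at most $r\sum\rho$. This proves (5).

Let $k_r(v)$ be the number of parents of $v$ reached from time $t-1-r$, so that $k_0=n$. The event $H_r=\{k_r\ne k_{r-1}\}$ has probability at most $nh_r$. Both $k_r$ and $k_{r-1}$ depend only on coins at times $t'$ or later. They are therefore independent of $X_r$ and $G_r$.

Call $v$ *holed* if it has a clean ineligible parent. By Fact 2, some $H_r$ with $r<t$ then occurs. So if $0\le f(v)\le X_r(v)$ for all $r<t$, Eq. (5) gives
$$\sum_t\langle f(w,t)\,\mathbf 1_{\text{holed}}\rangle\le nE(w).\tag{6}$$
A height drops by at most $nr$ in $r$ steps, so three choices of $f$ are allowed:

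- (a) the indicator of a contact;
- (b) $e^{-z_{t-1}(w)/n}$ at pure points, and zero elsewhere;
- (c) $e^{-1}$ at pure points having a neighbor $y$ with $z_{t-1}(y)<2n$, and zero elsewhere.

*The cancellation.* At a pure point, Fact 2 gives $k=k_{t-1}$. Hence
$$\varphi(k)=\varphi(n)+\sum_{r=1}^{t-1}\delta_r,\qquad\delta_r=\varphi(k_r)-\varphi(k_{r-1}),\qquad|\delta_r|\le2n\mathbf 1_{H_r}.$$
The mean of $\varphi(k_r)$ is $nP_r-nP_{r+1}=nh_{r+1}$. So $\varphi(n)=nh_1$, and $\delta_r$ has mean $n(h_{r+1}-h_r)$. These numbers sum to zero.

Let $\gamma_0$ be the mean number of pure points at $w$, and $\gamma_r$ the mean number at which $G_r$ holds. Splitting each $\delta_r$ according to $G_r$ and using independence gives
$$\sum_t\langle\varphi(k)\mathbf 1_{\text{pure}}\rangle=\sum_rn(h_r-h_{r+1})(\gamma_0-\gamma_r)+\sum_r\sum_{t>r}\langle\delta_r\mathbf 1_{\text{pure}\setminus G_r}\rangle.$$
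By (5), $0\le\gamma_0-\gamma_r\le R_r$, and the last inner sum is at most $2n^2h_rR_r$. The total is at most $3n^2E(w)$. At points that are not pure we have $k<n$, so they contribute at most $-\lambda(w)/2$. Equation (4) becomes
$$\frac{g(w)}p\le-\frac{\rho+\lambda(w)}2+nB(w)+3n^2E(w).\tag{7}$$

*Time spent at low heights.* Let $Z(w)$ be the mean sum of $e^{-z_{t-1}(w)/n}$ over the points $(w,t)$ with $k\ge1$. Given such a $k$, let $\xi$ be the change that steps $t-1$ and $t$ would make to $z(w)$ if blocking were ignored. Then $|\xi|\le n$, its mean is $p\varphi(k)\le pnq^n$, and its second moment is at least $pq$. Since $e^{-x}\ge1-x+x^2/3$ for $|x|\le1$, the mean of $e^{-\xi/n}$ is at least $1+pq/(4n^2)$.

Blocking lowers $e^{-z(w)/n}$ by at most $e$ compared with this rule, and step $0$ at the source lowers it by at most $1$. Invariance of the mean of $e^{-z(w)/n}$ thus gives
$$\frac{pq}{4n^2}Z(w)\le eB(w)+\rho.$$
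Choices (a) and (b) in (6) give $C\le\lambda+nE$ and $Y\le Z+nE$. Hence
$$M(w)\lesssim Q(w)/q+E(w).\tag{8}$$

*Comparing neighbors.* For adjacent $w,y\in\Lambda$ we claim that
$$N(y)\le\lambda(y)+B(w),\qquad B(y)\lesssim B(w)+N(w).\tag{9}$$
The first inequality holds because, after $y$ topples, $w$ is either blocked or eligible.

For the second, call a toppling of $y$ at step $t$ *exposed* if $z_t(y)-n+\max(1,j)<n$, where $j$ neighbors of $y$ topple at step $t+1$. Between consecutive topplings, possibly in different avalanches, $y$ is blocked fewer than $n$ times. It is blocked at all only if the earlier toppling was exposed. By stationarity, $B(y)$ is at most $n$ times the mean number of exposed topplings.

After an exposed toppling there are three cases.

- If $w$ is blocked at step $t+1$, the event is counted by $B(w)$.
- If $w$ topples, then $y$ is blocked at step $t+2$, and the event is counted by $N(w)$.
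- Otherwise $w$ is eligible with a closed coin. Open that coin and, if $j\ge1$, close the coin of one toppling neighbor of $y$. We are now in the previous case.

The last map multiplies probabilities by $1$ or $p/q$, and it is at most $n$-to-one. Since $1/p\le n$, this proves (9).

For $w\in S$ we also have
$$N(w)\lesssim(\rho+\lambda(w))/q+E(w).\tag{10}$$
Consider a time $t$ counted by $N(w)$. The cases in which $t=0$, or $(w,t+2)$ has an eligible parent, or $(w,t)$ is a contact, contribute at most $\rho+2\lambda(w)$. In the remaining case $(w,t)$ is pure, and some neighbor $y$ toppled at step $t-1$ and is blocked at step $t+1$. In particular $z_{t-1}(y)<2n$. If $(w,t)$ is holed, choice (c) in (6) applies.

If it is not holed, all its parents are eligible. Close the coin at step $t-1$ of one parent $y'\ne y$. The set of sites toppling at step $t$ can only shrink, and it still contains $w$, whose height is infinite. At step $t+1$, $y$ is still blocked and $y'$ is eligible. So $(w,t+2)$ is counted by $\lambda(w)$. This map multiplies probabilities by at least $q$ and is at most $(n+1)$-to-one, which proves (10).

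*Closing the estimates.* For $y\notin S$ we have $g(y)=0$, so (7) gives $\rho+\lambda(y)\lesssim B(y)+E(y)$. Together with (9), this yields a constant $\kappa\lesssim1$ such that
$$Q(y)\le\kappa\,[Q(w)+E(y)]\qquad\text{for every neighbor }w\in\Lambda\text{ of }y.$$
Put $\theta=1/(2n\kappa)$ and $\|f\|=\sum_{x\in\Lambda}\theta^{\operatorname{dist}(x,S)}f(x)$. Applying the inequality with $w$ one step closer to $S$ gives
$$\|Q\|\le\sum_{w\in S}Q(w)+\tfrac12\|Q\|+\kappa\|E\|.\tag{11}$$
A ball of radius $r$ has at most $(n+1)^r$ sites, so by (3)
$$\|E\|\le\sum_{r\ge1}h_r\left(\frac{10(n+1)}\theta\right)^r\|M\|\lesssim\varepsilon^2\|M\|.\tag{12}$$
With (8) this gives $\|M\|\lesssim\|Q\|/q$, and then $\|E\|\lesssim\varepsilon\|Q\|$.

Let $I=\sum_{w\in S}(\rho+\lambda(w))>0$. Since $B=0$ on $S$, Eqs. (10) and (11) now yield
$$\|Q\|\lesssim I/q,\qquad\|M\|\lesssim I/q^2,\qquad\|E\|\lesssim\varepsilon^2I/q^2.\tag{13}$$
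The first term of (7), summed over $S$, is $-I/2$. It remains to show that the error term is $\lesssim\varepsilon I$.

**$d=1$:** Here $\varepsilon=q$, and (13) just fails. By (12) and (13), the terms of $E$ with $r\ge2$ contribute $\lesssim q^3\|M\|\lesssim qI$. Only $r=1$ needs more care.

In deriving (7), replace $G_1$ by the event that the base is all clean and $z_{t-2}(w\pm1)\ge1$. This event also implies purity and is decided before the coins of step $t-2$. Then $R_1(w)$ is replaced by the mean number of times that the base has a clean point and the new event fails. There are three cases.

- The base has a marked point. As in (5), this contributes at most $\sum_{|x-w|\le1}(C(x)+\rho)$.
- The base is all clean, and some $y=w\pm1$ has height $0$ and an ineligible parent. Choice (b) in (6) bounds this by $nE(w-1)+nE(w+1)$.
- The base is all clean, and each neighbor of height $0$ has two eligible parents. Choose such a neighbor $y$. With probability $p^2q$, the coin of its outer parent is closed and the other two base coins are open. Then $y$ is blocked and the other neighbor of $w$ is eligible. This case contributes at most $\lambda(w)/(p^2q)$.

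Multiply by $h_1=q^2$ and sum over $S$. Using $C\le\lambda+nE$ and (13), the result is
$$\lesssim q^2(\|Q\|+\|E\|)+qI\lesssim qI.$$
Hence $\sum_Sg\le-pI/4<0$.

**$d\ge2$:** Now $\varepsilon^2/q^2\le\varepsilon$, so (7) and (13) give $\sum_Sg\le-pI/4<0$ directly. This completes the proof of the Proposition and of Theorem 1.

We turn to Theorem 2. For $p\le p_c$ the DP cluster is almost surely finite [14,15], and so is the avalanche. For $p>p_c$ we use the block lemma of Bezuidenhout and Grimmett [14], as stated for site DP in Theorem 4.1 of [15]. A *disk* is the set of points at one time within $\ell^\infty$ distance $a$ of a center.

> For $p>p_c$ and $\eta>0$ there are $a$, $T$ and a box $D=\prod_i[-b_i,b_i)$, with $b_i>a$, having the following property. With probability above $1-\eta$, a disk centered in $D\times[0,T)$ is joined, by open paths inside $4D\times[0,8T)$, to every point of some disk centered in $(D+2b_1e_1)\times[7T,8T)$. The same holds for $-e_1$.

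Iterating this lemma (Theorem 4.2 of [15]) compares the cells $(D+2ib_1e_1)\times[7Tj,7Tj+T)$ with planar DP whose closed density $\eta'$ is as small as we wish. The iteration can be restricted to any prescribed set of cells. A planar open path then yields an open path through the corresponding translates of $4D\times[0,8T)$.

*Survival in a corridor.* Let $f(0)=0$, let $f$ have slope at most $1/2$ in absolute value, and put $m(j)=\min(20+j/4,\,m)$ with $m\ge20$. Suppose no planar open path from the origin stays in the corridor $|i-f(j)|\le m(j)$ until time $J$. Consider the clockwise contour of the cluster restricted to the corridor. It contains an arc that runs from the left wall or the origin to the right wall or the origin, and whose rightward steps all face closed points.

The net change of $i-f(j)$ along this arc is nonnegative. So at least a quarter of its steps are rightward, and the number of closed points it faces is at least an eighth of its length. If it starts on the wall at time $j$, its length is at least $m(j)/2$. With $\zeta=4\eta'^{1/8}$ small, the failure probability is at most
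$$c\zeta+c\sum_{j\le J}\zeta^{m(j)/2}.\tag{14}$$
Given $\delta>0$, fix $\eta'$ so that (14) is below $\delta$ when $m$ is large and $J$ is polynomial in $m$.

*Spent cubes.* Tile $\mathbb Z^d$ with cubes of large side $\ell$, and put $K=\ell^2$ and $H=nK$. A site cannot be blocked before it has toppled $K$ times. Call a cube *spent* if one of its sites eventually topples $K$ times. For an ordered pair of adjacent cubes $V,V'$, with union $U$, run the following two-stage test.

1. Whenever a site of $U$ topples and no attempt is in progress, start an attempt. It succeeds if all coins in $U$ within distance $a'$ of that site are open during the next $a'$ steps. Choose $a'$, independently of $\ell$, so that success produces a disk of toppling sites far enough from the faces of $U$ for the corridor below to fit. Each attempt succeeds with probability at least some $c_2>0$. Allow $N_0$ attempts, where $(1-c_2)^{N_0}\le\delta$.

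2. After the first success, require an open path from the disk along a corridor parallel to the axis joining $V$ to $V'$. Take $m=\sqrt\ell$ and $J=\ell^{d+3}$. Let $f$ move at speed $1/2$ to the middle of $V'$ and then stay there. This corridor lies in $U$, and after $O(\ell)$ steps it lies in $V'$.

The test fails if all $N_0$ attempts fail or if the second stage fails.

Suppose that $V$ is spent and the test does not fail. For large $\ell$ we have $K>N_0(a'+1)$, so some attempt succeeds. Until the corridor lies in $V'$, each site of $U$ has toppled at most $N_0(a'+1)+O(\ell)<K$ times and is never blocked. If $V'$ were not spent, every point of the open path would therefore topple. But the path spends more than $K\ell^d$ steps in $V'$, a contradiction. So $V'$ is spent.

Now consider $j$ pairs with disjoint unions. Reveal the coins of each attempt and each second stage at the moment it starts. They lie in the future and inside their own $U$, so they are independent of everything revealed before. All $j$ tests therefore fail with probability at most $(2\delta)^j$.

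Condition on the positive-probability event that all coins within reach of the source are open for the first $2K$ steps. The source then topples $K$ times, and the conditioning can only lower the failure probabilities.

Finally, consider a two-dimensional layer of cubes through the source. If only finitely many are spent, the source is surrounded by a dual circuit whose crossed pairs all fail. A circuit of length $j$ crosses at least $j/7$ disjoint pairs. The probability of such a circuit is at most $\sum_{j\ge4}j3^j(2\delta)^{j/7}$, which is below $1/2$ for small $\delta$. This proves Theorem 2.

In summary, three statements about the phase diagram of the RSM are established.

- I: For $p<p_c$, avalanches are dominated by subcritical DP and large systems have no steady state.
- II: For $d\ge2$, bounded backgrounds can sustain infinite avalanches exactly when $p>p_c$.
- III: In every dimension, under (1), a unique steady state exists for all $L$, with $\langle s\rangle\asymp L^2$ and exactly the BTW value.

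We have not proved that a steady state exists throughout $p_c<p<1$, nor bounded its density uniformly in $L$. The higher moments of $s$, which would decide between the BTW, Manna and DP classes, remain undetermined.

---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] S. S. Manna, J. Phys. A **24**, L363 (1991).

[3] A. Vázquez and O. Sotolongo-Costa, *Self-organized criticality and directed percolation*, cond-mat/9810408.

[4] A. Vázquez and O. Sotolongo-Costa, *Universality classes in the random-storage sandpile model*, cond-mat/9811414.

[5] B. Tadić and D. Dhar, Phys. Rev. Lett. **79**, 1519 (1997).

[6] P. K. Mohanty and D. Dhar, Phys. Rev. Lett. **89**, 104303 (2002).

[7] P. K. Mohanty and D. Dhar, *Critical behavior of sandpile models with sticky grains*, arXiv:0704.2142.

[8] J. A. Bonachela, J. J. Ramasco, H. Chaté, I. Dornic, and M. A. Muñoz, Phys. Rev. E **74**, 050102 (2006).

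[9] C. Hoffman, T. Johnson, M. Junge, and J. Meisel, *Activated random walk exhibits self-organized criticality*, arXiv:2605.00207.

[10] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[11] G. Fayolle, V. A. Malyshev, and M. V. Menshikov, *Topics in the Constructive Theory of Countable Markov Chains* (Cambridge University Press, 1995).

[12] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).

[13] R. Durrett, Ann. Probab. **12**, 999 (1984).

[14] C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990); C. Bezuidenhout and L. Gray, Ann. Probab. **22**, 1160 (1994).

[15] I. Hartarsky and R. Szabó, *Generalised oriented site percolation*, arXiv:2103.15621.
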